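\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

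\title[Szeg\H{o} theorems for unbounded Jacobi matrices]{Szeg\H{o} theorems of every order\\ for unbounded Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jacobi matrix, orthogonal polynomials, Szeg\H{o} condition, sum rule, absolutely continuous spectrum, periodic modulation}
\subjclass[2020]{47B36, 42C05, 44A60}

\begin{document}

\begin{abstract}
For every integer $k\geq2$ we characterise the self-adjoint Jacobi matrices whose spectral density satisfies $\int_\RR(1+x^2)^{-k}\log\mu'(x)\ud x>-\infty$. No regularity or growth of the entries is assumed, and there is no reference operator. One criterion uses finite continued fractions at the point $i$. Another is local in the entries and uses only the generalised eigenvectors associated with $0$. For $k=2$ we prove an exact sum rule. We also obtain a formula for the density and the sharp necessary condition $\sum a_n^{1-2k}<\infty$. In the soft edge regime of periodic modulations the results give explicit criteria for irregular modulated sequences.
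\end{abstract}

\maketitle

\section{Introduction}
Let $(a_n:n\geq0)$ be a positive sequence and $(b_n:n\geq0)$ a real one. The \emph{Jacobi matrix} $A$ is the maximal operator in $\ell^2$ given by
\[
 (Au)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\qquad u_{-1}=0.
\]
A sequence with $(Au)_n=zu_n$ for all $n\geq1$ is a \emph{generalised eigenvector} associated with $z$. The one starting from $p_0=1$, $p_1=(z-b_0)/a_0$ is denoted by $(p_n(z):n\geq0)$. We assume throughout that $A$ is self-adjoint. Then the polynomials $p_n$ are orthonormal with respect to a unique probability measure $\mu$, the spectral measure of $A$. We write $\mu'$ for the density of its absolutely continuous part.

A basic problem is to decide from $a$ and $b$ whether $\mu'$ is positive on the real line. Much is known for periodically modulated entries, see \cite{JN,S,ST1,ST2}. Those results are sufficient conditions, and they require the entries to be regular, for instance in the sense of bounded variation. The theory of exponential weights \cite{LL} goes in the opposite direction and starts from a regular weight. For bounded matrices, by contrast, the theorems of Szeg\H{o} and of Killip and Simon are equivalences, in which positivity of the density is measured by a logarithmic integral (see \cite{KS,Simon2011}).

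In this article we prove such equivalences on the whole line. We write $\mu\in\Sz_k$ if
\[
 \int_\RR\frac{\log\mu'(x)}{(1+x^2)^k}\ud x>-\infty .
\]
This forces $\sigma_{\mathrm{ac}}(A)=\RR$ and places no condition on the singular part of $\mu$. The class $\Sz_1$ was described in terms of canonical systems by Bessonov and Denisov \cite{BD1,BD2}, and the corresponding sum rule is due to Damanik, Eichinger and Yuditskii \cite{DEY}. However, by Krein's theorem a measure from $\Sz_1$ is never determined by its moments (see \cite{Simon1998}). So the spectral measure of a self-adjoint Jacobi matrix is never in $\Sz_1$, and the relevant classes are those with $k\geq2$. For example, the Hermite weight is in $\Sz_2$, and the Freud weight $c\exp(-|x|^\nu)$ is in $\Sz_k$ exactly when $\nu<2k-1$.

For $k=2$ there is an identity. Put $t_n=\sum_{j=0}^n|p_j(i)|^2$. Self-adjointness means that $t_n\to\infty$. Let $\Phi\colon[1,\infty)\to\CC$ be linear on each interval $[t_{n-1},t_n]$, with
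\[
 \Phi(t_n)=\sum_{j=0}^np_j(i)^2 .
\]

\begin{maintheorem}\label{thm:A}
For every self-adjoint Jacobi matrix
\[
 -\frac2\pi\int_\RR\frac{\log\mu'(x)}{(1+x^2)^2}\ud x
 =\log(4\pi)-\frac32+\int_1^\infty\frac{|\Phi(t)|^2}{t^3}\ud t,
\]
where both sides may be infinite.
\end{maintheorem}

Our main result covers all orders. It is stated in terms of the finite continued fractions $R_n=a_np_{n+1}/p_n$, that is,
\[
 R_0(z)=z-b_0,\qquad R_n(z)=z-b_n-\frac{a_{n-1}^2}{R_{n-1}(z)}.
\]

\begin{maintheorem}\label{thm:B}
Let $k\geq2$ be an integer. Then $\mu\in\Sz_k$ if and only if
\begin{equation}\label{eq:B}
 \sum_{n=0}^\infty\frac1{\Im R_n(i)}\sum_{l=1}^{k-1}
 \bigg(\frac{|R_n^{(l)}(i)|}{\Im R_n(i)}\bigg)^{2(k-1)/l}<\infty .
\end{equation}
In that case
\begin{equation}\label{eq:carleman}
 \sum_{n=0}^\infty\frac1{a_n^{2k-1}}<\infty,
\end{equation}
and, with convergence in $L^1(\RR,(1+x^2)^{-k}\ud x)$,
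\begin{equation}\label{eq:density}
 \log\mu'(x)=\lim_{n\to\infty}\log\frac{\Im R_n(i)}{\pi|a_np_{n+1}(x)-R_n(i)p_n(x)|^2}.
\end{equation}
\end{maintheorem}

The exponent in \eqref{eq:carleman} cannot be lowered, since $a_n\asymp n^{1/\nu}$ for the Freud weights \cite{LMS}. Formula \eqref{eq:density} plays the part of the Tur\'an determinant formula \cite[Theorem~D]{S} when no regularity is available.

To our knowledge, no description of $\Sz_k$ by Jacobi parameters was available for any $k\geq2$. The Cayley transform turns $\Sz_k$ into a higher-order Szeg\H{o} class on the circle. Such classes have been studied through Verblunsky coefficients, see \cite{DK,Yan} and the preprint \cite{Piao}. Those coefficients correspond to interpolation at an interior point, and each of them depends on all the entries of $A$. The Jacobi parameters correspond to the boundary point $\infty$, where the weight vanishes.

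As in \cite{KS}, sufficiency follows from a truncated sum rule and semicontinuity of the entropy. Necessity is the main difficulty. For $k\geq3$ the integrand of the sum rule has no evident sign, and its nonlinear terms are as large as the quadratic one. We treat the phases of $p_n(i)^2$ as the control of a finite-dimensional system. A piece of a trajectory can be completed to a closed loop at a small cost. The action of a loop is a nonnegative entropy, which we bound from below. A covering argument then adds up these bounds over all scales.

The next criterion is local. By a \emph{frame} we mean a complex generalised eigenvector $\zeta$ associated with $0$ whose Wronskian $a_n\Im(\zeta_{n+1}\bar\zeta_n)$ equals $1$. For a finite interval $I$ of positive integers the number
\[
 \ell(I)=\bigg(\Big(\sum_{n\in I}|\zeta_n|^2\Big)^2-\Big|\sum_{n\in I}\zeta_n^2\Big|^2\bigg)^{1/2}
\]
does not depend on the frame. If $I$ has at least two elements, there is a frame with $\sum_I\zeta_n^2=0$, unique up to a unimodular factor. We call it \emph{balanced} on $I$. For this frame let $\chi$ be the step function on $[0,\ell(I)]$ that takes the values $\zeta_n^2/|\zeta_n|^2$ on consecutive intervals of lengths $|\zeta_n|^2$, $n\in I$. Consider the triangular system
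\begin{equation}\label{eq:local}
 \dot F_0=0,\qquad \dot F_1=\chi-2F_0+\bar\chi F_0^2,\qquad
 \dot F_{l+1}=-2F_l+\bar\chi\sum_{m=0}^lF_mF_{l-m},
\end{equation}
where $1\leq l\leq k-2$. Its solutions are piecewise polynomials depending on $k$ constants. Set
\[
 \Theta_k(I)=\inf\bigg\{\int_0^{\ell(I)}\sum_{l=1}^{k-1}|F_l|^{2(k-1)/l}\ud\sigma:
 \ F\text{ solves \eqref{eq:local}},\ |F_0|\leq\tfrac12\bigg\}.
\]
This number depends only on $a_n$ and $b_n$ with $n\in I$. An increasing sequence $(n_j)$ of positive integers is \emph{admissible} if
\[
 \inf_j\ell([n_j,n_{j+1}))>0,\qquad\sup_j\ell([n_j,n_{j+2}))<\infty .
\]

\begin{maintheorem}\label{thm:C}
Let $k\geq2$. Then $\mu\in\Sz_k$ if and only if there is an admissible sequence such that
\[
 \sum_{j=0}^\infty\Theta_k([n_j,n_{j+2}))<\infty .
\]
In that case the series converges for every admissible sequence, and one such sequence is given by $n_0=1$, $n_{j+1}=\min\{n:\ell([n_j,n))\geq1\}$.
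\end{maintheorem}

The use of overlapping blocks is modelled on \cite{BD2}. Theorem~\ref{thm:C} is most convenient when the recurrence can be solved at $0$. This is so for the soft edge class of \'Swiderski \cite{S}:
\begin{equation}\label{eq:soft}
 a_{mN+l}=\alpha_l\tilde a_m,\qquad b_{mN+l}=\beta_l\tilde a_m\qquad(0\leq l<N,\ m\geq0).
\end{equation}
Here $\alpha$ is positive, $\beta$ is real, both are $N$-periodic, and for some $\gamma\in\{-1,1\}$ all solutions of $\alpha_{n-1}y_{n-1}+\beta_ny_n+\alpha_ny_{n+1}=0$ satisfy $y_{n+N}=\gamma y_n$. These matrices are always self-adjoint \cite[Theorem~A]{S}. Let $\fp,\fq$ be the solutions with $\fp_{-1}=\fq_0=0$, $\fp_0=1$, $\fq_1=1/\alpha_0$, and put $\fs=\sum_{l=0}^{N-1}\fp_l\fq_l$.

\begin{maintheorem}\label{thm:D}
Let $A$ be given by \eqref{eq:soft}, where $\tilde a$ is any sequence with $\tilde a_m\asymp(m+1)^\varkappa$, $0<\varkappa\leq1$. Put $m_0=1$, $L_j=\lceil m_j^\varkappa\rceil$, $m_{j+1}=m_j+L_j$ and
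\[
 \osc_j(y)=\min_{c_0,c_1\in\RR}\frac1{L_j}\sum_{m=m_j}^{m_{j+2}-1}|y_{m_j}+\dots+y_m-c_0-c_1m|^2 .
\]
Then $\mu\in\Sz_2$ if and only if $\varkappa>1/3$ and
\begin{equation}\label{eq:D}
 \sum_{j=0}^\infty\Big(L_j^2\osc_j(\tilde a^{-2})+\fs^2\osc_j(\tilde a^{-1})\Big)<\infty .
\end{equation}
\end{maintheorem}

Only averages of $\tilde a^{-1}$ and $\tilde a^{-2}$ enter, so $\tilde a_{m+1}/\tilde a_m$ need not converge. Higher orders reach slower growth. If $\tilde a_m=(m+1)^\varkappa\xi_m$, where $0<\varkappa<1$ and $\xi$ is a positive Thue--Morse sequence, then $\mu\in\Sz_k$ exactly when $\varkappa>1/(2k-1)$; see Example~\ref{ex:TM}.

The plan is as follows. Section~\ref{sec:prelim} fixes the notation and attaches a control system to $A$. Section~\ref{sec:alg} contains the truncated sum rule, and Section~\ref{sec:coerc} its coercivity. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:szego}, and Theorem~\ref{thm:C} in Section~\ref{sec:zero}. Section~\ref{sec:ex} contains the proof of Theorem~\ref{thm:D} and examples.

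\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $k\geq2$ and put $d=k-1$, $q=2k-1$. In Sections \ref{sec:prelim}--\ref{sec:coerc} the constants implicit in $O$, $\lesssim$ and $\asymp$ depend only on $k$. Later they may depend on $A$ and on the admissible sequence. A dot denotes the derivative in the time variable.

We use the coordinate $s=(z-i)/(2i)$ and write $[h]_l$ for the coefficient of $s^l$ in the Taylor series of $h$. Let $h^\#(z)=\overline{h(\bar z)}$. Then $s^\#=-1-s$ and $1+z^2=-4s(1+s)$. Put
\[
 \rho[h]=\max_{1\leq l\leq d}|[h]_l|^{1/l}.
\]
If $\phi$ is holomorphic near $[h]_0$ and its first $d$ derivatives at that point are $O(1)$, then the chain rule gives
\begin{equation}\label{eq:chain}
 \rho[\phi\circ h]\lesssim\rho[h].
\end{equation}

Define
\[
 w_m(x)=\frac{4^{m-1}}{\pi(1+x^2)^m},\qquad \calL(h)=(-1)^d\big[(1+s)^{-k}h\big]_d .
\]
If $h$ is holomorphic and $O((1+|z|)^{2k-2})$ in the closed upper half-plane, the residue theorem gives
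\begin{equation}\label{eq:res}
 \int_\RR hw_k\ud x=\calL(h).
\end{equation}
For a finite measure $\nu$ let $\calZ_m(\nu)=-\int w_m\log\nu'\ud x\in(-\infty,\infty]$. On probability measures $\calZ_m$ is a relative entropy, up to a positive factor and an additive constant. Hence it is lower semicontinuous under weak convergence (see \cite[Section~2.2]{Simon2011}).

\subsection{Controls and trajectories}
A \emph{control} is a measurable complex function $\omega$ of a real variable $\tau$ with $|\omega|\leq1$. Consider
\begin{equation}\label{eq:UV}
 \dot U=(1+s)(U-\bar\omega V),\qquad\dot V=s(\omega U-V).
\end{equation}
Up to a scalar factor this is a canonical system in the Arov gauge, as in \cite{DEY}. Differentiation shows that
\begin{equation}\label{eq:mono}
 \frac{\mathrm d}{\mathrm d\tau}\,e^{-\tau}(|U|^2-|V|^2)
 =e^{-\tau}\Im z\,\big(|U|^2+|V|^2-2\Re(\omega U\bar V)\big),
\end{equation}
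and the last bracket is nonnegative.

Call a solution \emph{regular} if at $\tau=0$ the functions $U,V$ are polynomials in $z$ such that $V(i)=0$, and $U\neq0$, $|V|\leq|U|$ for $\Im z\geq0$. By \eqref{eq:UV} and \eqref{eq:mono}, for every $\tau\geq0$ they are entire functions with the same three properties, and $U(\tau,i)=e^\tau U(0,i)$. The quotient $f=V/U$ satisfies
\[
 \dot f=s\omega-(1+2s)f+(1+s)\bar\omega f^2 .
\]
With $f_l=[f]_l$ and $g=f_1s+\dots+f_ds^d$ we obtain the closed system
\begin{equation}\label{eq:jet}
 \dot f_1=\omega-f_1,\qquad
 \dot f_l=-f_l-2f_{l-1}+\bar\omega\big([g^2]_{l-1}+[g^2]_l\big)\quad(2\leq l\leq d).
\end{equation}
Put $\rho=\rho[g]$. Cauchy's estimate gives $\rho\leq2$.

A \emph{trajectory} is any solution of \eqref{eq:jet} with $\rho\leq2$, taken together with its control. Along a trajectory $|\dot f_l|\lesssim\rho^{l-1}$. Hence $(\sum_l|f_l|^{2m/l})^{1/(2m)}$ with $m=d!$ is Lipschitz, and
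\begin{equation}\label{eq:lip}
 \rho(\tau')\lesssim\rho(\tau)+|\tau-\tau'|.
\end{equation}

\subsection{The trajectory of a Jacobi matrix}\label{sec:traj}
Let $K_n(z,y)=\sum_{j\leq n}p_j(z)\overline{p_j(y)}$ and $\tau_n=\log t_n$. The interval $[\tau_{n-1},\tau_n]$ is called the $n$th \emph{step}. On it we define $\theta\in[0,1]$ by $e^\tau=t_{n-1}+\theta|p_n(i)|^2$ and set
\begin{gather*}
 K^\tau=(1-\theta)K_{n-1}+\theta K_n,\qquad R^\tau(z)=R_n(z)-(1-\theta)z,\\
 U=(z+i)K^\tau(z,i),\qquad V=U^\#,\qquad\omega=p_n(i)^2/|p_n(i)|^2 .
\end{gather*}
By the Christoffel--Darboux formula
\begin{equation}\label{eq:CD}
 U=\overline{p_n(i)}\,p_n(z)\big(R^\tau(z)-\overline{R^\tau(i)}\big),\qquad
 V=p_n(i)\,p_n(z)\big(R^\tau(z)-R^\tau(i)\big).
\end{equation}
Taking $z=i$ we get
\begin{equation}\label{eq:clock}
 \Im R^\tau(i)=\frac{e^\tau}{|p_n(i)|^2}=\frac{\mathrm d\theta}{\mathrm d\tau}.
\end{equation}
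Thus both sides of the first equation in \eqref{eq:UV} equal $(z+i)\overline{p_n(i)}p_n(z)\Im R^\tau(i)$. The second equation follows by applying $\#$. So $(U,V)$ is a regular solution on $[0,\infty)$ with initial value $(z+i,z-i)$. Its trajectory is called the \emph{trajectory of $A$}. Finally, put
\[
 \mathrm d\mu_\tau(x)=\frac{e^\tau}{\pi|U(\tau,x)|^2}\ud x .
\]
By \eqref{eq:CD} and \eqref{eq:clock}, $\mu_{\tau_n}'$ is the fraction in \eqref{eq:density}. Part (a) of the next lemma is classical.

\begin{lemma}\label{lem:BS}
\begin{enumerate}[(a)]
\item The $\mu_{\tau_n}$ are probability measures converging weakly to $\mu$.
\item $\int(w_k/\mu_\tau')\ud\mu\leq4^d$ for all $\tau\geq0$.
\item $\int(w_k/\mu_{\tau_n}')\ud\mu=\int w_k\ud x+O(\rho(\tau_n))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $\tau=\tau_n$, \eqref{eq:CD} and the Christoffel--Darboux formula give
\[
 U(z)\overline{U(y)}-V(z)\overline{V(y)}=-2it_n(z-\bar y)K_n(z,y).
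\]
Since $\deg U=n+1$, for a polynomial $H$ of degree at most $n$ and $\Im y>0$ we have
\[
 \int H(x)\overline{K_n(x,y)}\ud\mu_{\tau_n}(x)
 =\frac1{2\pi i}\int_\RR\Big(\frac{U(y)}{U(x)}-\frac{V(y)}{V(x)}\Big)\frac{H(x)}{x-y}\ud x=H(y).
\]
So $p_0,\dots,p_n$ are orthonormal for $\mu_{\tau_n}$, and the moments of $\mu_{\tau_n}$ and $\mu$ agree up to order $2n$. As $\mu$ is determinate, (a) follows.

(b) Let $B=(z-i)/(z+i)$ and $\phi=e^{-\tau/2}K^\tau(\cdot,i)$. On $\RR$ we have $w_k=|1-B|^{2d}w_1$ and $w_1/\mu_\tau'=|\phi|^2$. Moreover $\int|\phi|^2\ud\mu\leq1$, with equality for $\tau=\tau_n$. This proves (b).

(c) Since $\int B^lw_1\ud x=0$ for $l\neq0$, it suffices to show that $\int B^{-l}|\phi|^2\ud\mu=O(\rho)$ for $1\leq l\leq d$. Write $f=B\phi^\#/\phi=\sum_{j\geq1}c_jB^j$, so that $c_j=O(\rho)$ for $j\leq d$. The rational function
\[
 H=B^{-l}\phi^\#-\phi\sum_{j=1}^lc_jB^{j-l-1}
\]
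has no pole at $i$. It is therefore a polynomial of degree at most $n$, and it vanishes at $-i$. Hence $\int H\phi\ud\mu=t_n^{-1/2}H(-i)=0$, which gives $|\int B^{-l}|\phi|^2\ud\mu|\leq\sum_{j\leq l}|c_j|$.
\end{proof}

\section{Algebraic identities}\label{sec:alg}
The following proposition is the truncated sum rule. Its point is that everything of lower order than $\rho^{2d}$ is a total derivative.

\begin{proposition}\label{prop:sum}
There are real-valued polynomials $P$ in $f_l,\bar f_l$ and $\fe$ in $f_l,\bar f_l,\omega,\bar\omega$, with $P$ vanishing at the origin, such that for every regular solution
\begin{equation}\label{eq:sum}
 \frac{\mathrm d}{\mathrm d\tau}\int_\RR\log\big(e^{-\tau}|U(\tau,x)|^2\big)w_k(x)\ud x=\dot P+\fe .
\end{equation}
For $\rho\leq2$ and $|\omega|\leq1$,
\begin{equation}\label{eq:e}
 \fe=2|f_d|^2+O\Big(\rho^{2d+1}+\sum_{l<d}|f_l|\rho^{2d-l}\Big).
\end{equation}
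In particular $|\fe|\lesssim\rho^{2d}$. If $k=2$, then $P=|f_1|^2$ and $\fe=2|f_1|^2$.
\end{proposition}
\begin{proof}
On $\RR$ we have $\Re(1+s)=1/2$, so the derivative of the logarithm in \eqref{eq:sum} is $-2\Re((1+s)\bar\omega f)=O(1+|x|)$. Let $X=(1+s)\bar\omega g$, a polynomial of degree at most $k\leq2k-2$. By \eqref{eq:res}, the left-hand side of \eqref{eq:sum} equals
\[
 -2\Re\calL((1+s)\bar\omega f)=-2\Re\calL(X)=-\int_\RR(X+X^\#)w_k\ud x=-\calL(X+X^\#).
\]
System \eqref{eq:jet} and its conjugate read
\begin{align*}
 \dot g&=s\omega-(1+2s)g+(1+s)\bar\omega g^2+s^kE,\\
 \dot g^\#&=-(1+s)\bar\omega+(1+2s)g^\#-s\omega(g^\#)^2+(-1-s)^kE^\#,
\end{align*}
where
\[
 E=2f_d-\bar\omega\sum_{j\geq0}\big([g^2]_{d+j}+[g^2]_{k+j}\big)s^j .
\]
Since $X^\#=-s\omega g^\#$, we obtain the following identity of power series in $s$:
\[
 -\frac{\mathrm d}{\mathrm d\tau}\log(1-gg^\#)=-(X+X^\#)+\frac{s^kEg^\#+(-1-s)^kE^\#g}{1-gg^\#}.
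\]
The functional $\calL$ annihilates multiples of $s^k$, and $\calL((-1-s)^kh)=-[h]_d$. Hence \eqref{eq:sum} holds with
\[
 P=-\Re\calL\big(\log(1-gg^\#)\big),\qquad \fe=\Re\Big[\frac{E^\#g}{1-gg^\#}\Big]_d .
\]
Both are polynomials, because $g$ vanishes at $s=0$.

Give $f_l$ and $\bar f_l$ the weight $l$. All monomials in $[g]_j$ and $[g^\#]_j$ have weight at least $j$. Those in $[E]_j$, and hence those in $[E^\#]_j$, have weight at least $d+j$. So every monomial of $\fe$ has weight at least $2d$. The only one of degree at most two in the variables $f_l,\bar f_l$ is $2|f_d|^2$. Each of the others either contains a factor with index $l<d$, or has weight at least $3d\geq2d+1$. This proves \eqref{eq:e}.

For $k=2$ we have $gg^\#=-|f_1|^2s(1+s)$ and $E^\#=2\bar f_1+\omega\bar f_1^2s$, which gives the last assertion.
\end{proof}

\section{Coercivity of the action}\label{sec:coerc}
The \emph{action} of a trajectory on a compact interval $I$ is $\calE(I)=\int_I\fe\ud\tau$. This section is devoted to the following result.

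\begin{theorem}\label{thm:coerc}
Suppose that a trajectory on $[0,\infty)$ satisfies
\[
 \liminf_{\tau\to\infty}\rho(\tau)=0,\qquad\sup_{T>0}\calE([0,T])<\infty .
\]
Then $\int_0^\infty\rho^{2d}\ud\tau<\infty$.
\end{theorem}

\subsection{Closed trajectories}
The second estimate below comes from comparing a left and a right Weyl function, a device familiar from the theory of reflectionless operators \cite{Remling}.

\begin{lemma}\label{lem:closed}
If a trajectory on $[0,T]$ vanishes at both ends, then its action $\calE$ is nonnegative and
\[
 \Big(\int_0^T|f_1|^2\ud\tau\Big)^d\leq T^{d-1}\calE,\qquad\sup_{[0,T]}\rho^q\lesssim\calE .
\]
\end{lemma}
\begin{proof}
The trajectory comes from the regular solution with initial value $(1,0)$. By \eqref{eq:mono}, $|U|^2-|V|^2\geq e^\tau$ for $\Im z\geq0$, with equality on $\RR$. So $L(z)=\log(e^{-T}|U(T,z)|^2)$ is nonnegative and harmonic in the closed upper half-plane, and $L(i)=T$. The Poisson representation and Proposition~\ref{prop:sum}, used for the orders $2$ and $k$, give
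\[
 \int Lw_1\ud x\leq T,\qquad\int Lw_2\ud x=2\int_0^T|f_1|^2\ud\tau,\qquad\int Lw_k\ud x=\calE .
\]
Thus $\calE\geq0$. As $w_2=w_1^{1-1/d}w_k^{1/d}$, H\"older's inequality yields the first estimate.

Let $(\tilde U,\tilde V)$ solve \eqref{eq:UV} with the value $(1,0)$ at time $T$. By \eqref{eq:mono}, $|\tilde U|^2-|\tilde V|^2\geq e^{\tau-T}$ for $\tau\leq T$ and $\Im z\leq0$. So $h=\tilde V/\tilde U$ is holomorphic and bounded by $1$ in the closed lower half-plane. The Wronskian $e^{-\tau}(V\tilde U-U\tilde V)$ does not depend on $\tau$. Hence on $\RR$
\[
 |f-h|=\frac{e^{\tau-T}|V(T,x)|}{|U\tilde U|}\leq e^{-T/2}|V(T,x)|=\sqrt{e^L-1},
\]
and therefore $|f-h|\leq2\min(1,\sqrt L)$. By Cauchy's theorem in the two half-planes,
\[
 f_l=-\frac1{4\pi}\int_\RR\frac{f-h}{s^{l+1}}\ud x\qquad(1\leq l\leq d).
\]
Split the integral at $|x|=Y\geq1$ and apply the Schwarz inequality on $|x|\leq Y$. This gives
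\[
 |f_l|\lesssim\calE^{1/2}Y^{d-l+1/2}+Y^{-l}.
\]
If $0<\calE\leq1$, take $Y=\calE^{-1/q}$. If $\calE=0$, let $Y\to\infty$. If $\calE>1$, use $\rho\leq2$.
\end{proof}

\subsection{Closing a trajectory}
For $r>0$ put $y_l(t)=r^{-l}f_l(rt)$ and $y=\sum_ly_ls^l$. Then \eqref{eq:jet} becomes
\begin{equation}\label{eq:scaled}
 \dot y_1=\omega-ry_1,\qquad
 \dot y_l=-2y_{l-1}+\bar\omega[y^2]_{l-1}+r\big(\bar\omega[y^2]_l-y_l\big).
\end{equation}
Denote by $\rho_\partial(I)$ the larger of the values of $\rho$ at the two ends of $I$.

\begin{lemma}\label{lem:open}
There are $\rho_0\in(0,1)$ and $C_0\geq1$ such that every trajectory on $I$ with $\rho_\partial=\rho_\partial(I)\leq\rho_0$ satisfies
\begin{gather}
 \calE(I)\geq C_0^{-1}\sup_I\rho^q-C_0\rho_\partial^q,\label{eq:sup}\\
 \Big(\int_I|f_1|^2\ud\tau\Big)^d\leq(|I|+C_0\rho_\partial)^{d-1}\big(\calE(I)+C_0\rho_\partial^q\big).\label{eq:mean}
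\end{gather}
\end{lemma}
\begin{proof}
Solve \eqref{eq:scaled} on $[-1,1]$ with $y(0)=0$, where $r\in\RR$ and $\omega$ is a complex polynomial in $t$ of degree less than $d$. The solution depends smoothly on $(r,\omega)$ and vanishes for $\omega=0$. At $(r,\omega)=(0,0)$, the differential of $\omega\mapsto y(\pm1)$ is
\[
 \omega\mapsto\Big(\frac{(-2)^{l-1}}{(l-1)!}\int_0^{\pm1}(\pm1-t)^{l-1}\omega(t)\ud t\Big)_{l=1}^d .
\]
For either sign this is an isomorphism. By the implicit function theorem there is $\eta\in(0,1)$ with the following property. For $0\leq r\leq\eta$, every value with $\rho[y]\leq\eta$ can be attained at $t=1$, and likewise at $t=-1$, by a solution with $|\omega|\leq1$ and $\rho[y]\leq1$ on $[-1,1]$.

Let $\rho_0=\eta^2$. Given a point with $0<\rho\leq\rho_0$, take $r=\rho/\eta$ and undo the scaling. The point is then joined to the origin, in either direction, by a trajectory of duration $r$ and action $O(r^q)$. Attach such pieces to both ends of $I$ and apply Lemma~\ref{lem:closed}.
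\end{proof}

\begin{lemma}\label{lem:long}
For all $\delta,\Lambda>0$ there is $M\geq1$ with the following property. If $0<r\leq1/M$, $|I|=Mr$ and $\delta r\leq\rho\leq2r$ on $I$, then $\calE(I)\geq\Lambda r^q$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $M\to\infty$, and so $r\to0$. Rescale them to solutions of \eqref{eq:scaled} on $[0,M]$. All the $y_l$ are bounded. Write $\langle\cdot\rangle$ for the mean over $[0,M]$. By \eqref{eq:mean}, $\langle|y_1|^2\rangle^d\lesssim(\Lambda+1)/M\to0$.

Let $\Sigma_l=r+\sum_{j<l}|y_j|$. For $2\leq l<d$, \eqref{eq:scaled} gives $\dot y_l=O(\Sigma_l)$ and $\dot y_{l+1}=-2y_l+O(\Sigma_l)$. Hence
\[
 2|y_l|^2=-\frac{\mathrm d}{\mathrm dt}(\bar y_ly_{l+1})+O(\Sigma_l).
\]
By induction on $l$ we get $\langle\Sigma_d\rangle\to0$. Since $\rho[y]\geq\delta$, it follows that $\liminf\langle|y_d|^2\rangle\geq\delta^{2d}$. Now \eqref{eq:e} yields
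\[
 r^{-q}\calE(I)=M\big(2\langle|y_d|^2\rangle+O(\langle\Sigma_d\rangle)\big)\to\infty,
\]
a contradiction.
\end{proof}

\subsection{The covering argument}
\begin{proof}[Proof of Theorem~\ref{thm:coerc}]
Choose $T_j\uparrow\infty$ with $\rho_0\geq\rho(T_j)\to0$. The numbers $\calE([0,T_j])$ are bounded above by assumption and below by \eqref{eq:sup}. Passing to a subsequence, we may assume that they converge. Then \eqref{eq:sup} on $[T_j,T_{j+1}]$ shows that $\rho(\tau)\to0$.

Define $\delta$ by $6C_0^2\delta^q=1$. Let $M$ be given by Lemma~\ref{lem:long} for $\Lambda=2^{q+1}C_0+1$. Fix $T_0$ such that $\rho\leq\min(\rho_0,1/M)$ on $[T_0,\infty)$. The \emph{window} of a point $\tau$ with $r=\rho(\tau)>0$ is $[\tau-Mr,\tau+Mr]$. Call $\tau$ a \emph{peak} of height $r$ if its window lies in $[T_0,\infty)$ and $\rho\leq2r$ on it.

The window of a peak contains an interval $I$ with
\begin{equation}\label{eq:good}
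 \calE(I)\geq2C_0\rho_\partial(I)^q+\frac{r^q}{2C_0}.
\end{equation}
Indeed, if $\rho$ takes the value $\delta r$ in both halves of the window, take such points as the ends of $I$ and use \eqref{eq:sup}. Otherwise $\rho>\delta r$ on one half, and Lemma~\ref{lem:long} applies to that half.

Consider finitely many peaks with disjoint windows, heights $r_\nu$ and intervals $I_\nu$. Let $T$ lie to the right of all the windows. Apply \eqref{eq:good} to each $I_\nu$, and \eqref{eq:sup} to each complementary interval in $[T_0,T]$. The losses at the ends of $I_\nu$ are covered by the first term in \eqref{eq:good}, so
\begin{equation}\label{eq:peaks}
 \frac1{2C_0}\sum_\nu r_\nu^q\leq\calE([T_0,T])+2C_0\rho_0^q .
\end{equation}
The right-hand side is bounded above independently of the chosen peaks.

Now let $\tau\geq T_0+2$ and $\rho(\tau)>0$. If $\tau$ is not a peak, move to a point of its window where $\rho$ is more than twice as large, and repeat. At each stage the total displacement is at most $M$ times the current value of $\rho$, hence at most $1$. So all the windows stay in $[T_0,\infty)$. As $\rho$ is bounded, the process stops at a peak of height at least $\rho(\tau)$ whose window contains $\tau$.

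By the Vitali covering lemma there is a countable family of peaks, with disjoint windows and heights $r_\nu$, such that the window of any peak of height $r$ lies in the fivefold enlargement of a selected window with $r\leq2r_\nu$. Consequently,
\[
 \int_{T_0+2}^\infty\rho^{2d}\ud\tau\leq\sum_\nu10Mr_\nu(2r_\nu)^{2d},
\]
which is finite by \eqref{eq:peaks}.
\end{proof}

\section{The Szeg\H{o} condition and a formula for the density}\label{sec:szego}
From now on $f_l$, $\rho$ and $\calE$ refer to the trajectory of $A$. By Proposition~\ref{prop:sum},
\begin{equation}\label{eq:Z}
 \calZ_k(\mu_\tau)=\calZ_k(\mu_0)+P\big|_0^\tau+\calE([0,\tau]),
\end{equation}
and the term with $P$ is bounded.

\subsection{The integral criterion}
\begin{theorem}\label{thm:int}
We have $\mu\in\Sz_k$ if and only if $\int_0^\infty\rho^{2d}\ud\tau<\infty$. In that case $\rho(\tau)\to0$ and \eqref{eq:density} holds.
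\end{theorem}
\begin{proof}
If the integral is finite, then $\calZ_k(\mu_\tau)$ is bounded by \eqref{eq:Z}. Lemma~\ref{lem:BS}(a) and semicontinuity give $\calZ_k(\mu)<\infty$.

Conversely, let $\mu\in\Sz_k$. By Lemma~\ref{lem:BS}(b),
\[
 \calZ_k(\mu_\tau)-\calZ_k(\mu)=\int w_k\log\frac{\mu'}{\mu_\tau'}\ud x\leq4^d .
\]
So $\calE([0,\tau])$ is bounded above. By Theorem~\ref{thm:coerc}, it remains to show that $\liminf\rho=0$.

The Poisson formula for the polynomial $U$ gives $\calZ_1(\mu_{\tau_n})=\tau_n+\log(4\pi)$. Also $\int\log^+\mu_{\tau_n}'\ud x\leq1$. Hence the integrals of $\log^-\mu_{\tau_n}'$ against $w_1$ and $w_k$ are $O(\tau_n)$ and $O(1)$, respectively. By H\"older's inequality $\calZ_2(\mu_{\tau_n})\lesssim\tau_n^{1-1/d}$. Formula \eqref{eq:Z} of order $2$ now gives $\int_0^{\tau_n}|f_1|^2\ud\tau=o(\tau_n)$. For $l\geq2$ we have $\dot f_l=-f_l+O(\sum_{j<l}|f_j|)$, so by induction $\int_0^{\tau_n}|f_l|\ud\tau=o(\tau_n)$ for every $l\leq d$. Thus $\liminf\rho=0$, and the equivalence is proved.

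Assume that both conditions hold. The $f_l$ are Lipschitz, so $\rho\to0$. Let $X_n=\mu'/\mu_{\tau_n}'$. Semicontinuity and Lemma~\ref{lem:BS}(c) give
\[
 \liminf_{n\to\infty}\int w_k\log X_n\ud x\geq0,\qquad\limsup_{n\to\infty}\int w_k(X_n-1)\ud x\leq0 .
\]
Since $X-1-\log X>0$ for $X\neq1$, both integrals tend to $0$, and $X_n\to1$ in measure with respect to $w_k\ud x$. By Scheff\'e's lemma $\int w_k|X_n-1|\ud x\to0$. Finally, $|\log X|\leq2|X-1|-\log X$, so $\int w_k|\log X_n|\ud x\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $k=2$. From $f_1(0)=1$ and \eqref{eq:jet} we get $\Phi(e^\tau)=e^\tau f_1(\tau)$. So the integral on the right-hand side is $\int_0^\infty|f_1|^2\ud\tau$, while the left-hand side is $\calZ_2(\mu)/2$. By Theorem~\ref{thm:int} they are finite simultaneously, and then $f_1\to0$ and $\calZ_2(\mu_{\tau_n})\to\calZ_2(\mu)$. Since $\calZ_2(\mu_0)=2\log(4\pi)-2$, formula \eqref{eq:Z} gives
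\[
 \calZ_2(\mu)=2\log(4\pi)-3+2\int_0^\infty|f_1|^2\ud\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $\Delta_n=\tau_n-\tau_{n-1}$ and $h_n=1/\Im R_n(i)$. By \eqref{eq:clock}, $h_n=1-e^{-\Delta_n}$. By \eqref{eq:CD}, at time $\tau_n$ we have $f=\omega H/(1+H)$, where $H=h_n(R_n-R_n(i))/(2i)$. In view of \eqref{eq:chain}, condition \eqref{eq:B} is therefore equivalent to
\begin{equation}\label{eq:disc}
 \sum_nh_n\rho(\tau_n)^{2d}<\infty .
\end{equation}
If $\sum h_n^q<\infty$, then $h_n\asymp\Delta_n$, and by \eqref{eq:lip} condition \eqref{eq:disc} is equivalent to $\int\rho^{2d}\ud\tau<\infty$. We show that each of these two conditions implies $\sum h_n^q<\infty$.

Suppose that the integral is finite. Then $f_1\to0$, so on every late step $\Re(\bar\omega f_1)$ increases with speed at least $1/2$. The integral of $|f_1|^{2d}$ over such a step is $\gtrsim\Delta_n^q\geq h_n^q$.

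Suppose that \eqref{eq:disc} holds, and put $x_n=|f_1(\tau_n)|$. Since $f_1(\tau_n)=(1-h_n)f_1(\tau_{n-1})+h_n\omega$, we have
\[
 x_n-x_{n-1}\leq h_n\leq x_n+x_{n-1}.
\]
The first inequality gives $x_n^q-x_{n-1}^q\leq qh_nx_n^{2d}$. So the nonnegative sequence $(x_n^q)$ has bounded variation. If $h_n\leq3x_n$, then $h_n^q\leq3^{2d}h_nx_n^{2d}$. If $h_n>3x_n$, the second inequality gives $h_n^q\leq3^q(x_{n-1}^q-x_n^q)$. Both bounds are summable.

By Theorem~\ref{thm:int} this proves the equivalence and \eqref{eq:density}. Finally,
\[
 h_{n+1}^{-1}-1=a_n^2\frac{\Im R_n(i)}{|R_n(i)|^2}\leq a_n^2h_n .
\]
So $a_n^{-2}\leq2h_nh_{n+1}$ for large $n$, and \eqref{eq:carleman} follows from $\sum h_n^q<\infty$.
\end{proof}

\section{Generalised eigenvectors associated with zero}\label{sec:zero}
In this section we prove Theorem~\ref{thm:C}.

\subsection{Definitions}
If $\zeta$ is a frame, then all frames are of the form $u\zeta+v\bar\zeta$ with $|u|^2-|v|^2=1$. The number $\ell(I)^2/4$ is the Gram determinant of $\Re\zeta$ and $\Im\zeta$ in $\ell^2(I)$. So $\ell(I)$ is independent of the frame and increases with $I$. A frame is balanced when this Gram matrix is scalar. If $\zeta$ is balanced on $I$ and $\tilde\zeta=u\zeta+v\bar\zeta$, then
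\begin{equation}\label{eq:almost}
 \frac{|\sum_I\tilde\zeta_n^2|}{\sum_I|\tilde\zeta_n|^2}=\frac{2|uv|}{|u|^2+|v|^2}.
\end{equation}
Thus $v$ is small whenever the left-hand side is small.

We identify a set of indices with the union of the corresponding steps. Fix a frame. On the $n$th step put
\[
 \chi=\zeta_n^2/|\zeta_n|^2,\qquad\mathrm d\sigma=|\zeta_n|^2\ud\theta,\qquad r_n=a_n\zeta_{n+1}/\zeta_n,
\]
so that $\Im r_n=|\zeta_n|^{-2}$. Let $\lambda=z/(2i)=s+\frac12$. The substitution
\begin{equation}\label{eq:subst}
 F=\chi\,\frac{R-r_n}{R-\bar r_n}=\frac{\zeta_nR-a_n\zeta_{n+1}}{\bar\zeta_nR-a_n\bar\zeta_{n+1}}
\end{equation}
maps the upper half-plane onto the unit disc. It turns the equation $\mathrm dR/\mathrm d\theta=z$ into
\begin{equation}\label{eq:ric}
 \frac{\mathrm dF}{\mathrm d\sigma}=\lambda Q(F),\qquad Q(F)=\chi-2F+\bar\chi F^2 .
\end{equation}
It also turns the rule $R\mapsto-b_{n+1}-a_n^2/R$, applied between consecutive steps, into continuity of $F$. System \eqref{eq:local} is \eqref{eq:ric} modulo $\lambda^k$ for $F=\sum_lF_l\lambda^l$. A change of frame acts on solutions by
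\begin{equation}\label{eq:change}
 F\mapsto\frac{uF+v}{\bar vF+\bar u}.
\end{equation}
If $v$ is bounded, it changes $\mathrm d\sigma$ by a factor bounded above and below.

Let $W$ be the solution of \eqref{eq:ric} corresponding to $R^\tau$, and let $\kappa=[W]_0$ be its value at $z=i$. By \eqref{eq:CD}, $f$ is a unimodular multiple of $(W-\kappa)/(1-\bar\kappa W)$. In particular $|[W]_1|\leq|f_1|$. From \eqref{eq:subst} we get
\begin{equation}\label{eq:speed}
 \frac{\Im r_n}{\Im R}=\frac{|\chi-F|^2}{1-|F|^2}.
\end{equation}
Together with \eqref{eq:clock} and \eqref{eq:chain} this shows that
\begin{equation}\label{eq:comp}
 \mathrm d\tau\asymp\mathrm d\sigma\quad\text{and}\quad\rho\asymp\rho[W]\qquad\text{whenever }|\kappa|\leq\tfrac12 .
\end{equation}

For a polynomial $G=\sum_{l\leq d}G_l\lambda^l$ with bounded coefficients we have
\begin{equation}\label{eq:two}
 \rho[G]\asymp\max_{1\leq l\leq d}|G_l|^{1/l}.
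\end{equation}
Moreover, in either of the variables $s$ and $\lambda$,
\begin{equation}\label{eq:tail}
 \text{the coefficients of }\lambda Q(G)\text{ of order at least }k\text{ are }O(\rho[G]^d).
\end{equation}
Indeed, they involve only the top coefficient of $G$ and products of two coefficients whose orders add up to at least $d$.

Below $I_j=[n_j,n_{j+2})$ and $\Psi(\sigma)=\int_0^\sigma\chi$. Dots refer to $\sigma$.

\subsection{Necessity}
Let $\mu\in\Sz_k$. By Theorem~\ref{thm:int}, $\int\rho^{2d}\ud\tau<\infty$ and $\rho\to0$. For large $m$ choose a frame in which $\kappa=0$ at the beginning of the $m$th step, and measure $\sigma$ from there. Self-adjointness implies $\zeta\notin\ell^2$, so $\sigma$ runs through $[0,\infty)$. By \eqref{eq:ric},
\[
 2\dot\kappa=Q(\kappa),\qquad\frac{\mathrm d}{\mathrm d\sigma}\big([W]_1-2\kappa\big)=(\bar\chi\kappa-1)[W]_1 .
\]
Fix $S>0$ and let $m\to\infty$. Since $|[W]_1|\leq\rho$, the second equation gives $\kappa=o(1)$ uniformly on $[0,S]$. The first one then gives $\Psi=o(1)$ there.

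It follows that the part of any step lying in $[0,S]$ has length $o(1)$. Also, for all intervals $I$ within $[0,S]$,
\[
 \sum_I\zeta_n^2=o(1),\qquad\ell(I)=\sum_I|\zeta_n|^2+o(1).
\]
Hence the particular sequence in Theorem~\ref{thm:C} is well defined and admissible.

Now let $(n_j)$ be any admissible sequence. Take $m=n_j$ and $S=\sup_j\ell(I_j)+1$. For large $j$ the block $I_j$ lies within $[0,S]$. By \eqref{eq:almost} and \eqref{eq:change}, $\kappa=o(1)$ on $I_j$ also in the balanced frame. We work in that frame and put $\eta_j^2=\int_{I_j}\rho^{2d}\ud\sigma$. By \eqref{eq:comp}, $\sum\eta_j^2<\infty$.

Let $G=\sum_{l\leq d}[W]_ls^l=\sum_{l\leq d}G_l\lambda^l$. Then $G_0=o(1)$, and $G_l=O(\rho^l)$ for $l\geq1$. By \eqref{eq:tail}, the $G_l$ satisfy \eqref{eq:local} up to errors $O(\rho^d)$. Let $(F_l)$ be the exact solution with the same initial values. By induction on $l$ we have $F_l-G_l=O(\eta_j)$ on $I_j$. Since $2d/l\geq2$, we conclude that $\Theta_k(I_j)\lesssim\eta_j^2$ for large $j$. This proves necessity and the last assertion of Theorem~\ref{thm:C}.

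\subsection{Sufficiency}
Assume that $(n_j)$ is admissible and $\sum\Theta_k(I_j)<\infty$. On $I_j$ we use the balanced frame. Choose solutions $G^j=\sum_{l\leq d}F_l\lambda^l$ of \eqref{eq:local} with $|F_0|\leq1/2$ such that the numbers
\[
 \eta_j^2=\int_{I_j}\rho[G^j]^{2d}\ud\sigma
\]
are summable. Only large $j$ will be considered.

\emph{Step 1: the local solutions are small.} The function $F_1$ is uniformly Lipschitz and $\eta_j\to0$, so $F_1=o(1)$ uniformly on $I_j$. By induction the same is true of $F_2,\dots,F_d$. Moreover,
\[
 F_1(\sigma)-F_1(0)=\Psi(\sigma)-2F_0\sigma+F_0^2\overline{\Psi(\sigma)} .
\]
At the right end of $I_j$ we have $\Psi=0$. Hence $F_0=o(1)$, and then $\Psi=o(1)$ on $I_j$. Apply \eqref{eq:almost} on the overlap $J_j=I_j\cap I_{j+1}$. It shows that the map $\phi_j$ of the form \eqref{eq:change}, leading from the frame of $I_{j+1}$ to that of $I_j$, has $v=o(1)$.

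\emph{Step 2: neighbouring solutions agree.} On $J_j$ let $\tilde G=\sum_{l\leq d}\tilde F_l\lambda^l$ be the Taylor polynomial of $\phi_j\circ G^{j+1}$ at $\lambda=0$. It solves the same system as $G^j$, and its coefficients are $o(1)$. By \eqref{eq:two} and the chain rule in the variable $\lambda$, $\tilde F_d=O(\rho[G^{j+1}]^d)$. The differences $D_l=F_l-\tilde F_l$ satisfy the linear system
\[
 \dot D_0=0,\qquad\dot D_{l+1}=-2D_l+\bar\chi\sum_{m=0}^l(F_m+\tilde F_m)D_{l-m}.
\]
Measuring $\sigma$ from the left end of $J_j$, we get
\[
 D_d(\sigma)=\sum_{m=0}^dD_{d-m}(0)\frac{(-2\sigma)^m}{m!}+o\Big(\max_l|D_l(0)|\Big).
\]
The length of $J_j$ is bounded above and below. By the equivalence of norms on polynomials of degree at most $d$,
\[
 \max_l\sup_{J_j}|D_l|\lesssim\|D_d\|_{L^2(J_j)}\lesssim\eta_j+\eta_{j+1}.
\]

Let $\Omega=\{z:|z-i|\leq1/2\}$. Cauchy's estimate on a disc of radius comparable to $1/\rho[G^{j+1}]$ gives $\phi_j\circ G^{j+1}-\tilde G=O(\rho[G^{j+1}]^k)$ on $\Omega$. In the middle third of $J_j$ choose a time $\sigma_j$ at which $\rho[G^{j+1}]^d\lesssim\eta_{j+1}$. At that time
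\begin{equation}\label{eq:jump}
 \sup_\Omega|G^j-\phi_j\circ G^{j+1}|\lesssim\eta_j+\eta_{j+1}.
\end{equation}

\emph{Step 3: comparison with $W$.} Fix $z\in\Omega$. Let $F,G$ be solutions of \eqref{eq:ric} with values in the unit disc, and let $R,\tilde R$ correspond to them by \eqref{eq:subst}. Their hyperbolic distance $\fd$ satisfies
\[
 \sinh\frac\fd2=\frac{|R-\tilde R|}{2(\Im R\,\Im\tilde R)^{1/2}} .
\]
Since $\mathrm dR/\mathrm d\theta=\mathrm d\tilde R/\mathrm d\theta=z$, formula \eqref{eq:speed} gives
\[
 \dot\fd\leq-\Im z\,\frac{|\chi-G|^2}{1-|G|^2}\tanh\frac\fd2 .
\]
The polynomial $G^j$ is $o(1)$ on $\Omega$, and by \eqref{eq:tail} it solves \eqref{eq:ric} there up to an error $O(\rho[G^j]^d)$. So on $I_j$ the distance $\fd$ between $W$ and $G^j$ obeys
\[
 \dot\fd\leq-\tfrac14\tanh(\fd/2)+O(\rho[G^j]^d).
\]

Let $\fd_j$ be the maximum of this distance over $z\in\Omega$ at time $\sigma_{j-1}$. The stretch from $\sigma_{j-1}$ to $\sigma_j$ lies in $I_j$, and its length is bounded below. The maps $\phi_j$ are hyperbolic isometries. Comparing with the equation $\dot\fd=-\frac14\tanh(\fd/2)$ and using \eqref{eq:jump}, we find $c\in(0,1)$ and $C>0$ such that
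\[
 \fd_{j+1}\leq\fd_j-c\min(1,\fd_j)+C(\eta_j+\eta_{j+1}).
\]
As $\eta_j\to0$, eventually $\fd_j\leq1$. From then on the inequality is linear, and it gives $(\fd_j)\in\ell^2$.

Between $\sigma_{j-1}$ and $\sigma_j$ we thus have $\sup_\Omega|W-G^j|\lesssim\fd_j+\eta_j$. In particular $\kappa=o(1)$. Cauchy's estimate and \eqref{eq:comp} give
\[
 \rho^{2d}\lesssim\rho[G^j]^{2d}+(\fd_j+\eta_j)^2,\qquad\mathrm d\tau\asymp\mathrm d\sigma .
\]
Summing over $j$ we obtain $\int\rho^{2d}\ud\tau<\infty$, so $\mu\in\Sz_k$ by Theorem~\ref{thm:int}. This finishes the proof of Theorem~\ref{thm:C}.\qed

\section{Examples}\label{sec:ex}

\subsection{The soft edge regime}
Let $A$ be given by \eqref{eq:soft}. We have $\fp_{mN-1}=\fq_{mN}=0$ for all $m$. Substituting into the recurrence, we see that for every $L>0$
\begin{equation}\label{eq:frame}
 \zeta_n=L^{-1/2}\Big(\fp_n+i\,\frac L{\tilde a_m}\,\fq_n\Big),\qquad m=\lfloor n/N\rfloor,
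\end{equation}
is a frame. Its real part is a multiple of the periodic solution found in \cite{S}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By \eqref{eq:carleman} we may assume that $\varkappa>1/3$. Then $\sum_jL_j^{-2}\asymp\sum_mm^{-3\varkappa}<\infty$.

Put $n_j=m_jN$, and on $I_j$ use \eqref{eq:frame} with $L=L_j$. Then $|\zeta_n|^2\asymp1/L$. The Gram matrix of $\Re\zeta$ and $\Im\zeta$ over the $m$th period is
\begin{equation}\label{eq:gram}
 \begin{pmatrix}
 L^{-1}\sum_{l<N}\fp_l^2&\fs\,\tilde a_m^{-1}\\
 \fs\,\tilde a_m^{-1}&L\tilde a_m^{-2}\sum_{l<N}\fq_l^2
 \end{pmatrix}\asymp L^{-1}\Id,
\end{equation}
because $\fp$ and $\fq$ are linearly independent on a period. So $(n_j)$ is admissible, and the balanced frame is obtained from $\zeta$ with bounded $u,v$. This part of the argument holds for all $0<\varkappa\leq1$.

Let $\Gamma(t)$, $0\leq t\leq T$, be the running Gram matrix on $I_j$, interpolated linearly, with each step taking time $1/L$. It is a uniformly Lipschitz curve in the three-dimensional space of real symmetric matrices. We have $\Gamma(0)=0$, $\Gamma(T)\asymp\Id$ and $T\asymp1$. Let $\delta_j$ be the minimum of $\int_0^T\dist(\Gamma(t),\mathfrak l)^2\ud t$ over all affine lines $\mathfrak l$. If $\delta_j\to0$, then $\Gamma$ is uniformly close to the optimal line. The direction of that line is then within $o(1)$ of the direction of $\Gamma(T)$.

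For $k=2$, the increment of $F_1$ over the $n$th step is $(\tilde\zeta_n-F_0\overline{\tilde\zeta_n})^2$, where $\tilde\zeta$ is the balanced frame. Hence $F_1=c+\Pi\Gamma$, where $c\in\CC$ is arbitrary and $\Pi$ is a real-linear map onto $\CC$ depending on $F_0$. Uniformly for $|F_0|\leq1/2$ we have $|\Pi X|\asymp\dist(X,\ker\Pi)$. The lines $\ker\Pi$ fill a neighbourhood of fixed size of the line $\RR\,\Gamma(T)$, which corresponds to $F_0=0$. Therefore $\delta_j\lesssim\Theta_2(I_j)$, and $\Theta_2(I_j)\lesssim\delta_j$ when $\delta_j$ is small. By Theorem~\ref{thm:C}, $\mu\in\Sz_2$ if and only if $\sum\delta_j<\infty$.

Replacing $\Gamma$ by its value at the end of the current period changes $\delta_j^{1/2}$ by $O(1/L_j)$, which is square summable. For lines whose direction is close to that of $\Gamma(T)$, the distance is comparable to the distance measured with the entry $\Gamma_{11}$ kept fixed. By \eqref{eq:gram} this entry is an affine function of $m$. So $\sum\delta_j<\infty$ is equivalent to \eqref{eq:D}.
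\end{proof}

\subsection{Aperiodic modulations}
In both examples $A$ is given by \eqref{eq:soft} with
\[
 \tilde a_m=(m+1)^\varkappa\xi_m,\qquad0<\varkappa<1,
\]
where $\xi$ takes two positive values. On $I_j$ we have $(m+1)^\varkappa=m_j^\varkappa(1+O(L_j/m_j))$, and
\begin{equation}\label{eq:freeze}
 \sum_j(L_j/m_j)^2\asymp\sum_mm^{\varkappa-2}<\infty .
\end{equation}

\begin{example}
Suppose that among any $h$ consecutive terms of $\xi$ the first value occurs $\vartheta h+O(h^\delta)$ times, where $\vartheta$ and $\delta\in[0,1)$ are fixed. If $\varkappa>1/(3-2\delta)$, then $\mu\in\Sz_2$. In particular, for a Sturmian sequence $\xi$ we have $\mu\in\Sz_2$ if and only if $\varkappa>1/3$.
\end{example}
\begin{proof}
The terms of \eqref{eq:D} are $O(L_j^{2\delta-2}+(L_j/m_j)^2)$, and $\sum_jL_j^{2\delta-2}\asymp\sum_mm^{-\varkappa(3-2\delta)}$. Sturmian sequences satisfy the hypothesis with $\delta=0$.
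\end{proof}

\begin{example}\label{ex:TM}
Let $\xi$ be the Thue--Morse sequence. Then for every $k\geq2$ we have $\mu\in\Sz_k$ if and only if $\varkappa>1/(2k-1)$. Consequently, $\sigma_{\mathrm{ac}}(A)=\RR$ for all $0<\varkappa<1$.
\end{example}
\begin{proof}
Necessity is \eqref{eq:carleman}. For sufficiency take $n_j=m_jN$, and on $I_j$ use \eqref{eq:frame} with $L=m_j^\varkappa$. With $y=\lambda/L$, equation \eqref{eq:ric} on the $n$th step reads
\[
 \frac{\mathrm dF}{\mathrm d\theta}=y\big(\psi_n-\bar\psi_nF\big)^2,\qquad
 \psi_n=\fp_n+i\fq_n/\xi_m+O(L_j/m_j).
\]

First omit the error term. Then the flow over one period is a M\"obius map. Its matrix is one of two polynomials $X_0(y)$, $Y_0(y)$, according to the value of $\xi_m$, and $X_0(0)=Y_0(0)=\Id$. The matrices of the two Thue--Morse words of length $2^{r+1}$ are $X_{r+1}=Y_rX_r$ and $Y_{r+1}=X_rY_r$. Since
\[
 X_{r+1}-Y_{r+1}=[\,Y_r-X_r,\ X_r-\Id\,],
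\]
we have $X_r-Y_r=O(y^{r+1})$. This is a matrix form of Prouhet's classical cancellation.

Make a fixed change of frame so that $\sum\psi_n^2=0$ over a Thue--Morse word of length $2^k$. Then $X_k$ acts by $F\mapsto F-2yF\sum|\psi_n|^2+O(y^2)$. By the implicit function theorem it has a holomorphic fixed point $F_*(y)$ with $F_*(0)=0$. Start the flow from $F_*$ at the beginning of the word in which $I_j$ begins. After each word the solution returns to $F_*$ modulo $y^{k+1}$. Hence $F_0=0$ and $F_l=O(L^{-l})$ on $I_j$ for $1\leq l\leq d$.

The block has $O(L)$ steps, so restoring the error term changes each $F_l$ by $O(L_j/m_j)$. By \eqref{eq:almost}, passing to the balanced frame requires only $v=o(1)$. Therefore
\[
 \Theta_k(I_j)\lesssim L_j^{-2d}+(L_j/m_j)^2 .
\]
Since $\sum_jL_j^{-2d}\asymp\sum_mm^{-\varkappa(2k-1)}$, the claim follows from \eqref{eq:freeze} and Theorem~\ref{thm:C}.
\end{proof}

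The restriction $\varkappa<1$ cannot be dropped, since $0\notin\sigma_{\mathrm{ess}}(A)$ for $\varkappa\geq1$ by \cite[Theorem~B]{S}.

\end{document}
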